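\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.16in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,topsep=4pt}

\newcommand{\PvMD}{\mathrm{PvMD}}
\newcommand{\TCL}{\mathrm{TCL}}
\newcommand{\CIC}{\mathrm{CIC}}
\newcommand{\AK}{\mathrm{AK}}
\newcommand{\tAD}{t\text{-}\mathrm{AD}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Zar}{\operatorname{Zar}}
\newcommand{\qf}{\operatorname{qf}}
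\newcommand{\m}{\mathfrak m}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title[Full $t$-Linkage and Value Semigroups]
{Full $t$-Linkage, Value Semigroups, and Krull Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim showed that a domain has the full $t$-linkage property of Kabbaj and
Mimouni exactly when its fractional $t$-ideals form a cancellative monoid
($\TCL$), and separated this property from almost Krullness by two domains of
infinite dimension. We settle the comparison in every dimension: the two
properties coincide in dimension at most one and are incomparable in each
dimension $n\geq2$. Our tool is a chain condition on the value semigroups of
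$t$-valuations. For a $v$-domain it implies $\TCL$, and it is equivalent to
$\TCL$ when the inessential $t$-valuations have finite character. It shows
that the integral closure of every locally Noetherian domain has full
$t$-linkage, and it yields an optimal local criterion for almost Krull
domains. In general, however, $\TCL$ cannot be tested one valuation or one
localization at a time. Every totally ordered abelian group is the value
group of a localization of a $\TCL$-domain, and some $\TCL$-domain is neither
essential nor an intersection of rank-one valuation rings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

This paper continues the study of the position of full $t$-linkage among the
classical classes of integral domains. We compare it with almost Krullness
dimension by dimension, and we determine how far it is controlled by
valuations and by localizations.

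Kabbaj and Mimouni proved that all pairs of nonzero ideals of a domain are
linked precisely when the domain is almost Dedekind \cite{KMIdeals}. After
extending linkage to star operations, they asked where $t$-linkage belongs
and how it is related to \emph{almost Krull} domains, those whose
localizations at maximal ideals are Krull; see \cite{KMStar} and
\cite[Question~1.1]{Kim}. Kim \cite[Theorem~2.3]{Kim} identified full
$t$-linkage with the cancellation law
\[
 (AB)_t=(AC)_t\ \Longrightarrow\ B_t=C_t
 \qquad\text{for all fractional ideals }A,B,C,
\]
denoted by $\TCL$. We work with this form of the property. Let $\tAD$,
$\AK$, $\CIC$, and $\PvMD$ denote the classes of $t$-almost Dedekind, almost
Krull, completely integrally closed, and Pr\"ufer $v$-multiplication
domains. Kim's main theorem \cite[Theorem~6.7]{Kim} gives
\begin{equation}\label{eq:Kim}
 \tAD\subsetneq\TCL\subsetneq\CIC,\qquad \TCL\cap\PvMD=\tAD,\qquad
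 \TCL\not\subseteq\AK,\qquad \AK\not\subseteq\TCL.
\end{equation}
The last two relations come from the algebra of a monoid of Reinhart and
from a weighted form of the Heinzer--Ohm construction. Both domains have
infinite dimension. Kim also proved, by two patching arguments, that the
almost Krull non-$\PvMD$s of Heinzer--Ohm \cite{HeinzerOhm} and
Arnold--Matsuda \cite{ArnoldMatsuda} satisfy $\TCL$. The general criteria in
\cite[Section~6]{Kim} are reformulations of cancellation. These results lead
to the following questions.

\begin{question}\label{q:main}
\leavevmode
\begin{enumerate}
\item Which property of valuation overrings does $\TCL$ express?
\item In which dimensions are $\TCL$ and $\AK$ incomparable, and which local
rings force an almost Krull domain to satisfy $\TCL$?
\item Does $\TCL$ restrict the localizations of a domain, or force it to be
essential?
\end{enumerate}
\end{question}

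For the first question we consider the semigroups $\nu(D\setminus\{0\})$,
where $\nu$ is a $t$-valuation of $D$. Call such a semigroup \emph{tame} if
it has no elements $r,r_n,s_n$ with
\begin{equation}\label{eq:tame}
 0<r_n-r\leq s_n-s_{n+1}\qquad\text{for all }n\geq1.
\end{equation}
A $v$-domain with tame semigroups satisfies $\TCL$, and the converse holds
when the inessential $t$-valuations have finite character
(Theorem~\ref{thm:tame}). With no finiteness hypothesis, the stronger
condition that the semigroups be well-ordered characterizes cancellation
against arbitrary submodules of the quotient field
(Theorem~\ref{thm:modules}). We deduce that the integral closure of any
locally Noetherian domain satisfies $\TCL$ (Theorem~\ref{thm:noetherian}).
The Heinzer--Ohm and Arnold--Matsuda domains are special cases.

For the second question, a subscript $n$ will restrict a class to its
members of Krull dimension $n$. We prove that
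\begin{equation}\label{eq:dimension}
 \TCL_n=\AK_n\quad(n\leq1),\qquad
 \TCL_n\not\subseteq\AK_n\ \text{ and }\ \AK_n\not\subseteq\TCL_n\quad(n\geq2).
\end{equation}
The equality follows from a more general result: in a $\TCL$-domain, the
localization at a maximal $t$-ideal containing only finitely many primes is
a DVR (Theorem~\ref{thm:finite}). Complete integral closure would not
suffice here, since Nagata \cite{NagataKrull} constructed a one-dimensional
local completely integrally closed domain that is not a valuation ring. In
dimension two we construct a locally factorial domain with a maximal ideal
$M=M_t=M^2$. We also show, for Krull domains with suitable countable
quotient fields, that tameness is exactly the local condition that forces
$\TCL$ (Theorem~\ref{thm:local}).

The third question has a negative answer. Under a mild hypothesis on its
quotient field, every integrally closed domain has a Laurent polynomial
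extension that is a localization of a $\TCL$-domain
(Theorem~\ref{thm:universal}). Moreover, a $\TCL$-domain need not be
essential, nor an intersection of rank-one valuation rings
(Theorem~\ref{thm:inessential}). It follows from the first of these results
that no condition on individual value semigroups characterizes $\TCL$ among
all $v$-domains.

Section~\ref{sec:semigroups} develops the valuative criteria, and
Section~\ref{sec:finite} treats maximal $t$-ideals containing finitely many
primes. Section~\ref{sec:prescribed} constructs domains with a prescribed
localization, and Section~\ref{sec:Rees} gives an iterated Rees
construction. The results are collected in Theorem~\ref{thm:placement}.
Throughout, $D$ is a domain, fractional ideals are nonzero, and local rings
need not be Noetherian. Except in Section~\ref{sec:Rees}, $K=\qf(D)$ is the
quotient field of $D$. Unexplained terminology follows \cite{GilmerBook}.

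\section{Cancellation and value semigroups}\label{sec:semigroups}

In this section we translate a failure of $\TCL$ into a statement about a
compact set of valuations, and then draw the positive consequences.

\subsection{Defining sets and obstructions}

For a nonzero $D$-submodule $E$ of $K$, let $E_t$ be the union of the
ideals $F_v=(D:(D:F))$, where $F$ runs over the nonzero finitely generated
submodules of $E$. The domain is a \emph{$v$-domain} if $(FG)_v=(FH)_v$
implies $G_v=H_v$ for finitely generated fractional ideals $F,G,H$
\cite[Theorem~34.6]{GilmerBook}. Completely integrally closed domains and
$\TCL$-domains are $v$-domains.

Let $\Zar(K)$ be the set of valuation rings with quotient field $K$,
including $K$. We write $\m_V$ and $\nu_V$ for the maximal ideal and the
valuation of $V$. Give $\Zar(K)$ the constructible topology, that is, regard
it as a closed subspace of $\{0,1\}^K$. It is compact and Hausdorff, and
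each of the conditions $x\in V$ and $x\in\m_V$ defines a clopen set. A
subset has \emph{finite character} if each nonzero element of $K$ is a unit
in all but finitely many of its members. Such a set becomes closed when $K$
is adjoined. In particular, for a Krull domain $T$ the set
\[
 \cE(T)=\{T_P:\operatorname{ht}P\leq1\}
\]
is closed.

A valuation overring $V$ of $D$ is \emph{essential} if it is a localization
of $D$, and $D$ is essential if it is an intersection of such rings. We call
$V$ a \emph{$t$-valuation ring} of $D$ if $F_v\subseteq FV$ for every
finitely generated fractional ideal $F$. Let $\cT(D)$ be the set of these
rings. A \emph{defining set} for $D$ is a nonempty closed subset of $\cT(D)$
whose intersection is $D$. The next lemma is standard; see \cite{FFL} for
the topological treatment of star operations induced by valuations.

\begin{lemma}\label{lem:defining}
\leavevmode
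\begin{enumerate}
\item The set $\cT(D)$ is closed. It contains every essential valuation
overring of $D$ and every overring of one of its members. The center on $D$
of a member of $\cT(D)$ is zero or a $t$-ideal.
\item If $\cX$ is a defining set, then $E_t=\bigcap_{V\in\cX}EV$ for every
nonzero $D$-submodule $E$ of $K$.
\item $D$ has a defining set if and only if it is a $v$-domain, and then
$\cT(D)$ is one.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For fixed $F$ and $x\in F_v$, the condition $x\in FV$ is clopen and
passes to overrings. If $V=D_P$ and $FV=aV$, then $sF\subseteq aD$ for some
$s\in D\setminus P$, so $F_v\subseteq s^{-1}aD\subseteq FV$. If $P\ne0$ is
the center of $V\in\cT(D)$, then $P_t\subseteq PV\cap D=P$.

(ii) Clearly $E_t\subseteq EV$ for $V\in\cX$. Suppose that $x\in EV$ for all
$V\in\cX$. The open sets $\{V:x\in eV\}$, for $0\ne e\in E$, cover $\cX$. By
compactness, some finitely generated $F\subseteq E$ satisfies $x\in FV$ for
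all $V\in\cX$. Then $x(D:F)\subseteq\bigcap_{V\in\cX}V=D$, so $x\in F_v$.

(iii) Finitely generated ideals become principal in valuation rings, so a
domain with a defining set is a $v$-domain by (ii). Conversely, in a
$v$-domain one has $F_v=\bigcap_{V\in\cT(D)}FV$ for every finitely generated
$F$ \cite[Proposition~9]{FontanaLoper}. Take $F=D$.
\end{proof}

Let $\cX$ be any set of valuation overrings of $D$. For a fractional ideal
$B$, put
\[
 \cX(B)=\{V\in\cX:B\subseteq\m_V\}.
\]
A pair $(A,B)$ of fractional ideals is an \emph{obstruction for $D$ on
$\cX$} if $\cX(B)\neq\varnothing$ and $A\subseteq ABV$ for every
$V\in\cX(B)$. In that case $AV$ is nonprincipal for every $V\in\cX(B)$. We
may always scale $A$ so that $A\subseteq D$.

\begin{lemma}\label{lem:obstruction}
Let $\cX$ be a defining set for $D$. Then $D$ satisfies $\TCL$ if and only
if there is no obstruction for $D$ on $\cX$.
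\end{lemma}

\begin{proof}
For $V\in\cX\setminus\cX(B)$ we have $1\in BV$, and hence $A\subseteq ABV$.
By Lemma~\ref{lem:defining}(ii), $(A,B)$ is therefore an obstruction exactly
when $1\notin B_t$ and $A\subseteq(AB)_t$. For such a pair,
$(A(B+D))_t=(AB)_t$ although $(B+D)_t\ne B_t$. Conversely, suppose that
$(AB)_t=(AC)_t$ and $B_t\ne C_t$. By symmetry we may choose
$x\in C\setminus B_t$, and $(A,x^{-1}B)$ is an obstruction.
\end{proof}

\subsection{Tame and well-ordered semigroups}

The \emph{value semigroup} of a valuation overring $V$ is
$S_D(V)=\nu_V(D\setminus\{0\})$. It is unchanged when $D$ is replaced by a
localization contained in $V$. Recall that it is \emph{tame} if it has no
elements satisfying \eqref{eq:tame}. Well-ordered semigroups are tame.

A semigroup $S\subseteq\R_{\geq0}$ is tame if and only if no strictly
decreasing sequence in $S$ has its limit in $S$. Indeed, \eqref{eq:tame}
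forces $r_n\to r$ from above. Conversely, if $s_n$ decreases strictly to
$r\in S$, pass to a subsequence with $s_n-r\geq2(s_{n+1}-r)$ and put
$r_n=s_{n+1}$.

The following lemma relates tameness to obstructions.

\begin{lemma}\label{lem:tame}
Let $\cX$ be a set of valuation overrings of $D$.
\begin{enumerate}
\item If $(A,B)$ is an obstruction on $\cX$, then no $V\in\cX(B)$ has a tame
value semigroup.
\item If the inessential members of $\cX$ have finite character and
$S_D(V)$ is not tame for some $V\in\cX$, then there is an obstruction on
$\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume that $A\subseteq D$ and $dB\subseteq D$, with $0\ne d\in D$.
Since $A\subseteq ABV$, we can choose nonzero $a_n\in A$ and $b_n\in B$
recursively with $a_n\in a_{n+1}b_nV$. Then $r=\nu_V(d)$, $r_n=\nu_V(db_n)$,
and $s_n=\nu_V(a_n)$ satisfy \eqref{eq:tame}.

(ii) Choose $d,b_n,a_n\in D$ whose values $r,r_n,s_n$ satisfy
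\eqref{eq:tame}. The center $P$ of $V$ is nonzero. Hence only finitely many
inessential $W\in\cX$ satisfy $P\subseteq\m_W$ and $W\not\subseteq V$; call
them $W_1,\ldots,W_m$. Choose $z_j\in W_j\setminus V$, and put
\[
 A=\sum_n a_nD,\qquad B=P+\sum_n d^{-1}b_nD+\sum_{j=1}^m z_j^{-1}D.
\]
These are fractional ideals, and $V\in\cX(B)$. Let $W\in\cX(B)$. If $W$ is
essential, its center contains $P$, so $W\subseteq D_P\subseteq V$. If $W$
is inessential, then $W\subseteq V$ as well, because
$z_j^{-1}\notin\m_{W_j}$. In both cases $\m_V\subseteq W$. As
$s_n-s_{n+2}>r_n-r$, the element $a_nd/(a_{n+2}b_n)$ lies in $\m_V$.
Therefore $a_n\in ABW$ for all $n$.
\end{proof}

Combining the last two lemmas gives the valuative criterion.

\begin{theorem}\label{thm:tame}
Let $D$ be a $v$-domain with a defining set $\cX$, for instance
$\cX=\cT(D)$. If $S_D(V)$ is tame for every $V\in\cX$, then $D$ satisfies
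$\TCL$. The converse holds if the inessential members of $\cX$ have finite
character.\qed
\end{theorem}

\begin{remark}
Every $t$-valuation ring of a $\PvMD$ is essential, so its value semigroup
is the whole nonnegative cone of its value group. Such a cone is tame only
when the group is cyclic. Thus Theorem~\ref{thm:tame} contains the identity
$\TCL\cap\PvMD=\tAD$. It also applies to the weighted domain of
\cite[Section~5]{Kim}, whose DVRs $V_i$ converge to a single valuation ring
with the nontame semigroup $\Z[1/2]_{\geq0}$.
\end{remark}

If cancellation is tested against all submodules of $K$, no finiteness
hypothesis is needed. Condition (i) below is Matsuda's property $gh$ for the
$t$-operation, while $\TCL$ is the property $gg$; see
\cite[Section~2.2]{Kim}.

\begin{theorem}\label{thm:modules}
For every domain $D$, the following conditions are equivalent.
\begin{enumerate}
\item If $A$ is a fractional ideal and $E,E'$ are nonzero $D$-submodules of
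$K$, then $(AE)_t=(AE')_t$ implies $E_t=E'_t$.
\item $D$ is a $v$-domain, and $S_D(V)$ is well-ordered for every
$V\in\cT(D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (ii) and $(AE)_t=(AE')_t$. For $V\in\cT(D)$ we get $AEV=AE'V$ with
$AV$ principal, so $EV=E'V$. Lemma~\ref{lem:defining} gives $E_t=E'_t$.

Assume (i). Then $D$ is a $v$-domain. Suppose that $V\in\cT(D)$ and that
$A$ is generated by an infinite sequence in $D$ with strictly decreasing
values. Then $AV=A\m_V$. But $V_t=V$ and $(\m_V)_t=\m_V$, which contradicts
(i).
\end{proof}

\subsection{Locally Noetherian domains}

It is classical that every value semigroup of a Noetherian domain is
well-ordered: elements with strictly decreasing values generate a strictly
ascending chain of ideals. By passing to a completion, we can use this fact
for integral closures that are not themselves locally Noetherian.

\begin{theorem}\label{thm:noetherian}
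A domain $D$ satisfies the conditions of Theorem~\ref{thm:modules}, and
hence $\TCL$, in each of the following cases.
\begin{enumerate}
\item $D$ is integrally closed and $D_M$ is Noetherian for every maximal
$t$-ideal $M$.
\item $D$ is the integral closure of a locally Noetherian domain $C$ in a
finite extension of $\qf(C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The domain $D$ is the intersection of the Krull domains $D_M$, so it is
completely integrally closed. By Lemma~\ref{lem:defining}(i), each
$V\in\cT(D)\setminus\{K\}$ contains some $D_M$. Then $S_D(V)=S_{D_M}(V)$ is
well-ordered.

(ii) After replacing $C$ by a module-finite extension, we may assume that
$\qf(C)=K$. By the Mori--Nagata theorem \cite[(33.10)]{NagataBook}, the
integral closure of each $C_{\mathfrak p}$ is Krull. Hence their
intersection $D$ is completely integrally closed.

Let $V$ be a valuation overring of $D$ with center $\mathfrak p$ on $C$, and
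let $\widehat C$ be the completion of $C_{\mathfrak p}$. The ring
$E=\widehat C\otimes_{C_{\mathfrak p}}V$ is faithfully flat over $V$, so it
has primes $\mathfrak q\subseteq\mathfrak n$ lying over $(0)\subseteq\m_V$.
Choose a valuation ring $V'$ of $\qf(E/\mathfrak q)$ containing
$E/\mathfrak q$ with center $\mathfrak n/\mathfrak q$. Then $V'\cap K=V$.
The image of $\widehat C$ in $E/\mathfrak q$ is a complete Noetherian local
domain containing $C$. Its normalization $C'$ is module-finite over it
\cite[(32.1)]{NagataBook}, hence Noetherian, and
$D\subseteq C'\subseteq V'$. Thus $S_D(V)$ embeds in the well-ordered set
$\nu_{V'}(C'\setminus\{0\})$.
\end{proof}

\section{Maximal \texorpdfstring{$t$}{t}-ideals containing finitely many
primes}\label{sec:finite}

Here we prove the equality in \eqref{eq:dimension}. The difficulty is that
the ideal $B$ in an obstruction must have a common denominator. We overcome
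it by using addition: placing $1-u$ in $B$ forces $u$ to be a unit
throughout $\cX(B)$, and this requires no denominator for $u^{-1}$.

\begin{theorem}\label{thm:finite}
Let $D$ satisfy $\TCL$, and let $M\neq0$ be a maximal $t$-ideal that
contains only finitely many prime ideals. Then $D_M$ is a DVR.
\end{theorem}

\begin{proof}
Put $R=D_M$, $\m=MR$, and $\cX=\{V\in\cT(D):M\subseteq\m_V\}$. By
Lemma~\ref{lem:defining}, the set $\cX$ is closed and nonempty, and its
members have center $M$. There is no obstruction for $R$ on $\cX$. Indeed,
such an obstruction could be written as $(AR,BR)$ with fractional ideals
$A,B$ of $D$, and $(A,B+M)$ would be an obstruction for $D$ on $\cT(D)$.

By prime avoidance, choose $x\in\m$ lying in no other prime of $R$. Choose
also $0\ne a\in R$ lying in every nonzero prime, and put $T=R[1/x]$. Either
$T=K$ or $a$ belongs to the Jacobson radical of $T$. In both cases, every
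nonzero element of $1+aT$ is a unit of $T$.

\smallskip
\emph{Step 1. If $\theta\in T\setminus R$, then
$\cX(\theta^{-1}R)\ne\varnothing$, and $\theta A\not\subseteq A$ for every
nonzero ideal $A$ of $R$.}

For $s\in D\setminus M$, the closed set $\{V\in\cT(D):s\theta\notin V\}$ is
nonempty, because $s\theta\notin D$. The set attached to $ss'$ is contained
in those attached to $s$ and $s'$, so some $V$ belongs to all of them. The
ring $W=V_{D\setminus M}$ lies in $\cT(D)$, contains $R$, and omits
$\theta$. As $\theta\in R[1/x]$, we have $x\in\m_W$. Hence $W$ has center
$\m$ on $R$, and $W\in\cX(\theta^{-1}R)$. If $\theta A\subseteq A$, then
$(A,\theta^{-1}R)$ is an obstruction on $\cX$, which is impossible.

If $\m=qR$ is principal, Step~1 with $\theta=q^{-1}$ gives
$\bigcap_nq^nR=0$, and $R$ is a DVR. Suppose from now on that $\m$ is not
principal. Then $(R:\m)=(\m:\m)\subseteq T$, so $(R:\m)=R$ by Step~1.
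Consequently,
\begin{equation}\label{eq:inverse}
 (R:\m^n)=R\qquad(n\geq1).
\end{equation}

\emph{Step 2. There is a fractional ideal $B\supseteq\m$ of $R$ such that
$\cX(B)\ne\varnothing$ and $x\in\m^nW$ for all $n\geq1$ and all
$W\in\cX(B)$.}

If $x\in\bigcap_n\m^n$, take $B=\m$. Otherwise fix $N$ with $x\notin\m^N$.
Starting from $b_0=x$, we construct nonzero $b_n\in x^{-1}R$ with
$b_n^{-1}\in T\setminus R$ such that, for $n\geq1$ and $W\in\cX$,
\begin{equation}\label{eq:nested}
 b_n\in\m_W\quad\Longrightarrow\quad b_{n-1}\in\m_W\ \text{ and }\ x\in\m^nW.
\end{equation}
Let $b=b_{n-1}$ be given. There is $k\geq1$ with $ab^{-k}\notin R$, since
otherwise the ideal $\sum_{k\geq0}ab^{-k}R$ would contradict Step~1. As
$ab^{-k}\in T$, there is $j\geq0$ such that $\eta=x^jab^{-k}$ satisfies
$\eta\notin R$ and $x\eta\in R$. By \eqref{eq:inverse}, we can choose
$y\in\m^{n+N}$ with $u=y\eta\notin R$. Then
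\[
 u\in aT,\qquad xu\in\m^{n+N},\qquad u^{-1}\notin R,
\]
the last because $x\notin\m^N$.

Put $b_n=1-u$. This element lies in $x^{-1}R$ and is a unit of $T$. Suppose
that $\theta=b_n^{-1}$ belongs to $R$. Then $\theta$ or $\theta-1$ is a unit
of $R$, and $u=(\theta-1)/\theta$. This puts $u$ or $u^{-1}$ in $R$, a
contradiction. So $b_n^{-1}\in T\setminus R$. Finally, if $b_n\in\m_W$, then
$u$ is a unit of $W$. Hence $b^k=x^jay/u\in\m_W$ and $x=(xu)/u\in\m^nW$.
This proves \eqref{eq:nested}.

The closed sets $\cX(b_nR)$ are nonempty by Step~1 and decreasing by
\eqref{eq:nested}, so they have a common member. Thus
$B=\m+\sum_nb_nR\subseteq x^{-1}R$ has the required properties.

\smallskip
\emph{Step 3. The pair $(\m,B)$ is an obstruction on $\cX$.}

Let $W\in\cX(B)$ and $c\in\m$. For some $k\geq1$ we have
$c^k\in xR\subseteq\m^{2k}W$. Hence $c^k\in y_1\cdots y_{2k}W$ with
$y_i\in\m$. If $y_i$ has the least value among these factors, then
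$c\in y_i^2W\subseteq\m BW$. Thus $(\m,B)$ is an obstruction, and this
contradiction completes the proof.
\end{proof}

In the identity $\TCL\cap\PvMD=\tAD$, the $\PvMD$ property can therefore be
replaced by a condition on heights.

\begin{corollary}\label{cor:one}
A domain that is not a field is $t$-almost Dedekind if and only if it
satisfies $\TCL$ and its maximal $t$-ideals have height one. In dimension at
most one, the properties $\TCL$, almost Krull, and almost Dedekind are
equivalent.
\end{corollary}

\begin{proof}
The first assertion follows from Theorems~\ref{thm:finite} and
\ref{thm:noetherian}(i). For the second, height-one primes are $t$-ideals,
and a one-dimensional local Krull domain is a DVR. Fields have all three
properties.
\end{proof}

\section{Domains with a prescribed localization}\label{sec:prescribed}

We next realize a given closed set of valuations inside $\cT(D)$. This
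gives both the optimal local criterion and the examples of finite dimension.

\subsection{The realization}

Call a field \emph{admissible} if it is obtained from a finitely generated
extension of $\Q$ by adjoining at most countably many indeterminates. The
construction below follows Heinzer and Ohm \cite{HeinzerOhm} and Kim
\cite[Section~5]{Kim} in intersecting a local ring with a sequence of DVRs.
As in \cite{ArnoldMatsuda}, the DVRs lie over distinct rational primes. The
role of constructible limits in the Heinzer--Ohm example was pointed out by
Finocchiaro and Tartarone \cite{FT}.

\begin{proposition}\label{prop:realization}
Let $R$ be a local $\Q$-algebra that is a domain with admissible quotient
field $K\ne R$. Let $\cX\subseteq\Zar(K)$ be a closed set with intersection
$R$. There is a domain $D\subseteq R$ with the following properties.
\begin{enumerate}
\item $\Max(D)=\{M,P_1,P_2,\ldots\}$, $D_M=R$, and each $V_i=D_{P_i}$ is a
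DVR. In particular, $\dim D=\dim R$.
\item $\cY=\cX\cup\{V_i:i\geq1\}$ is a defining set for $D$.
\item $D$ satisfies $\TCL$ if and only if there is no obstruction for $R$ on
$\cX$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $K$ is countable, $\cX$ is a compact metrizable space. Choose a
sequence $(U_i)$ in $\cX$ having every point of $\cX$ as a cluster point.
Write $K$ as the union of an increasing sequence of finite sets $E_i$. We
first find distinct rational primes $p_i$ and DVRs $V_i\in\Zar(K)$ with
\begin{equation}\label{eq:approximation}
 p_i\in\m_{V_i},\qquad V_i\cap E_i=U_i\cap E_i.
\end{equation}
Take a finitely generated subring $C$ of $U_i$ that contains $E_i\cap U_i$
and the inverses of the elements of $E_i\setminus U_i$. Enlarge it so that
$K$ is purely transcendental over $\qf(C)$. Put
$\mathfrak q=\m_{U_i}\cap C$. The finitely generated domain $C/\mathfrak q$
has characteristic zero, so by generic freeness almost all rational primes
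are nonunits in it. Let $p_i$ be such a prime, not chosen before, and let
$\mathfrak n\supseteq\mathfrak q+p_iC$ be a prime of $C$. As $C$ is
Noetherian, some DVR of $\qf(C)$ dominates $C_{\mathfrak n}$
\cite[Theorem~6.3.3]{HunekeSwanson}. Its Gauss extension $V_i$ to $K$
satisfies \eqref{eq:approximation}.

By \eqref{eq:approximation}, the sequences $(V_i)$ and $(U_i)$ have the same
cluster points. Thus $\cY$ is the closure of $\{V_i:i\geq1\}$. Put
\[
 D=R\cap\bigcap_iV_i,\qquad M=\m\cap D,\qquad P_i=\m_{V_i}\cap D,
\]
where $\m$ is the maximal ideal of $R$. Each element of $R$ lies in almost
all $V_i$, and $p_i$ is a unit in every member of $\cY$ other than $V_i$.
Hence $R=(\Z\setminus\{0\})^{-1}D$. It follows that $D_M=R$ and that $M$
contains every prime of $D$ meeting $\Z$ trivially. Rational primes other
than the $p_i$ are units of $D$.

Let $\nu_i$ be the normalized valuation of $V_i$, and let $e_i=\nu_i(p_i)$.
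For $0\ne b\in D$, we have
\begin{equation}\label{eq:bi}
 b^{(i)}:=b^{e_i}/p_i^{\nu_i(b)}\in(D\cap bR)\setminus P_i.
\end{equation}
This shows that $P_i=\sqrt{p_iD}$ and that $M\not\subseteq P_i$. If $a\in D$
and $a/b\in V_i$, then $b^{(i)}a/b\in D$, so $D_{P_i}=V_i$. Now let
$a\in D\setminus P_i$. One of $a$ and $a+p_i$, say $c$, is a unit of $R$.
Since $c^{-1}\in R\cap V_i$, we have $n/c\in D$ for some integer $n$ prime
to $p_i$. Hence $a$ is invertible modulo $P_i$, and $P_i$ is maximal. This
proves (i). The $V_i$ are essential, so (ii) follows from
Lemma~\ref{lem:defining}(i).

If $(A,B)$ is an obstruction for $D$ on $\cY$, then $\cY(B)$ contains no
DVR, and $(AR,BR)$ is an obstruction for $R$ on $\cX$. Conversely, an
obstruction for $R$ on $\cX$ can be taken in the form $(J,d^{-1}I)$, with
ideals $I,J$ of $R$ and $0\ne d\in D$. Put $A=J\cap D$ and
$B=d^{-1}(I\cap D)$. Then $AR=J$ and $BR=d^{-1}I$, and
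$B\not\subseteq\m_{V_i}$ for every $i$ by \eqref{eq:bi}. So $(A,B)$ is an
obstruction for $D$ on $\cY$. Lemma~\ref{lem:obstruction} gives (iii).
\end{proof}

The first application identifies the local rings that force an almost Krull
domain to have full $t$-linkage.

\begin{theorem}\label{thm:local}
An almost Krull domain satisfies $\TCL$ if all value semigroups of its
localizations at maximal ideals are tame. Conversely, let $R$ be a local
Krull $\Q$-algebra with admissible quotient field, and suppose that $S_R(V)$
is not tame for some valuation overring $V$. Then there is a domain without
$\TCL$ whose localization at one maximal ideal is $R$ and whose
localizations at all other maximal ideals are DVRs.
\end{theorem}

\begin{proof}
An almost Krull domain $D$ is completely integrally closed, and each of its
valuation overrings contains $D_N$ for some maximal ideal $N$. The first
assertion therefore follows from Theorem~\ref{thm:tame}. For the second,
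Lemma~\ref{lem:tame}(ii) gives an obstruction for $R$ on the closed set
$\cE(R)\cup\{V\}$. Apply Proposition~\ref{prop:realization}.
\end{proof}

\subsection{Examples in every dimension greater than one}

By Theorem~\ref{thm:noetherian}, an almost Krull domain without $\TCL$ has a
non-Noetherian localization. Gilmer \cite{GilmerUFD} obtained
two-dimensional non-Noetherian UFDs from group algebras. We need one with an
admissible quotient field, and we construct it directly.

\begin{lemma}\label{lem:UFD}
There is a two-dimensional local UFD $(R,\m)$ containing $\Q$, with
admissible quotient field, such that $\m=\m^2$.
\end{lemma}

\begin{proof}
Let $K=\Q(y_j,a_j:j\geq0)$ be a rational function field, and define
$b_j\in K$ by
\begin{equation}\label{eq:recursion}
 y_j=a_jy_{j+1}^2+b_jy_{j+2}^2.
\end{equation}
Put $L_j=\Q(a_i,b_i:i<j)$. The field $L_j(y_j,y_{j+1})$ equals
$\Q(y_0,\ldots,y_{j+1},a_0,\ldots,a_{j-1})$, which has transcendence degree
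$2j+2$. Hence its $2j+2$ generators $a_i,b_i,y_j,y_{j+1}$ are algebraically
independent, and
\[
 R_j=L_j[y_j,y_{j+1}]_{(y_j,y_{j+1})}
\]
is a two-dimensional regular local ring. By \eqref{eq:recursion}, $R_{j+1}$
dominates $R_j$. The union $R$ of the $R_j$ is local with quotient field
$K$. Its maximal ideal $\m$ is generated by the $y_j$, so $\m=\m^2$.

We claim that prime elements of $R_j$ stay prime in $R_{j+1}$. Up to a unit,
such an element is an irreducible polynomial $f\in L_j[y_j,y_{j+1}]$ without
constant term. Consider the polynomial ring $C=L_j[a_j,b_j,y_{j+1},y_{j+2}]$.
The element $f$ is prime in
\[
 C[y_{j+2}^{-1}]=L_j[y_j,y_{j+1}][a_j,y_{j+2}^{\pm1}].
\]
Its residue modulo $y_{j+2}C$ is $f(a_jy_{j+1}^2,y_{j+1})$, which is nonzero
because the two arguments are algebraically independent over $L_j$. Thus $f$
is prime in $C$. The ring $R_{j+1}$ is a localization of $C$ in which $f$ is
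a nonunit, and the claim follows.

Every nonzero nonunit of $R$ is therefore a product of prime elements, so
$R$ is a UFD. As an increasing union of two-dimensional rings, it has
dimension at most two. It is neither a field nor a DVR, because
$\m=\m^2\ne0$. Hence $\dim R=2$.
\end{proof}

We can now separate the two classes in the first direction.

\begin{theorem}\label{thm:AK-not-TCL}
For every integer $n\geq2$ there is a locally factorial domain of dimension
$n$ that does not satisfy $\TCL$. For $n=2$ it can be chosen with a maximal
ideal $M=M_t=M^2$.
\end{theorem}

\begin{proof}
Let $(R,\m)$ be the ring of Lemma~\ref{lem:UFD}, and let $R'$ be the
localization of $R[z_1,\ldots,z_{n-2}]$ at $(\m,z_1,\ldots,z_{n-2})$. This
UFD has dimension at least $n$ and is an increasing union of $n$-dimensional
regular local rings, so $\dim R'=n$. Choose a valuation overring $V$
dominating $R'$. The pair $(\m R',\m R')$ is an obstruction on
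$\cE(R')\cup\{V\}$, and Proposition~\ref{prop:realization} gives the domain
$D$. If $n=2$, the equality $M=M^2$ holds locally, and $M$ is a $t$-ideal
because it is the center of $V\in\cT(D)$.
\end{proof}

For the other direction, we approximate a nontame valuation from above by
tame ones.

\begin{theorem}\label{thm:TCL-not-AK}
For every integer $n\geq2$ there is a $\TCL$-domain $D$ of dimension $n$
with a maximal ideal $M$ such that $D_M$ does not satisfy $\TCL$. In
particular, $D$ is not almost Krull.
\end{theorem}

\begin{proof}
For $h\in\Z^n$ and $k\geq1$, put
\[
 \lambda_\infty(h)=\pi h_1+\cdots+\pi^{n-1}h_{n-1}+h_n,\qquad
 \lambda_k(h)=\lambda_\infty(h)+\frac{h_1+\cdots+h_{n-1}}{k}.
\]
For $1\leq k\leq\infty$, let $W_k$ be the ring of the valuation $\nu_k$ of
$\Q(y_1,\ldots,y_n)$ given by
$\nu_k(\sum c_hy^h)=\min\{\lambda_k(h):c_h\ne0\}$. The map $\lambda_\infty$
is injective on $\Z^n$. Hence $\lambda_k$ and $\lambda_\infty$ order any
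given finite set of exponents in the same way for large $k$, and
$W_k\to W_\infty$.

Let $H=\{h\in\N_0^{n-1}\times\Z:\lambda_\infty(h)\geq0\}$, and let $R$ be
the localization of $\Q[y^h:h\in H]$ at the maximal ideal generated by its
nonconstant monomials. Each $W_k$ dominates $R$, and
$S_R(W_k)=\lambda_k(H)$. The ring $T=R[1/y_n]$ is a localization of
$\Q[y_1,\ldots,y_{n-1},y_n^{\pm1}]$, and $R=T\cap W_\infty$. The primes
$(y_1,\ldots,y_j)T$, for $0\leq j<n$, contract to a chain of $n$ nonmaximal
primes of $R$. Since $R$ has transcendence degree $n$ over $\Q$, we get
$\dim R=n$. Apply Proposition~\ref{prop:realization} to the closed set
\[
 \cX=\cE(T)\cup\{W_k:1\leq k\leq\infty\}.
\]

Suppose that $(A,B)$ is an obstruction for $R$ on $\cX$. For finite $k$,
each set $\{h\in H:\lambda_k(h)\leq c\}$ is finite, so $S_R(W_k)$ is
well-ordered. Hence $\cX(B)=\{W_\infty\}$. Write $B=d^{-1}IR$, where $d$ is
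an element and $I$ is an ideal of $\Q[y^h:h\in H]$. Let $y^g$ be the
monomial of $d$ of least $\lambda_\infty$-weight. Every monomial $y^h$
occurring in an element of $I$ satisfies
$\lambda_\infty(h)>\lambda_\infty(g)$. If also $\lambda_1(h)>\lambda_1(g)$,
then $\lambda_k(h)>\lambda_k(g)$ for all $k$, since $\lambda_k$ is a convex
combination of $\lambda_1$ and $\lambda_\infty$. Only finitely many $h$
remain, and they satisfy the same inequality for large $k$. As
$\nu_k(d)\leq\lambda_k(g)$, we obtain $W_k\in\cX(B)$ for large $k$, a
contradiction. Thus $D$ satisfies $\TCL$.

It remains to consider $D_M=R$. Let $F$ be a nonzero finitely generated
ideal of $R$, with least $\nu_\infty$-value $\gamma$, and let
$\varepsilon>0$. Since $\N_0\pi+\Z$ is dense in $\R$, there is
$h\in\N_0^{n-1}\times\Z$ with
$-\gamma\leq\lambda_\infty(h)<-\gamma+\varepsilon$. Then
$y^hF\subseteq T\cap W_\infty=R$, so $\nu_\infty>\gamma-\varepsilon$ on
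$F_v$. Hence $W_\infty\in\cT(R)$, and $\cE(T)\cup\{W_\infty\}$ is a defining
set for $R$. The semigroup $\lambda_\infty(H)$ is dense in $\R_{\geq0}$ and
so is not tame. By Theorem~\ref{thm:tame}, $R$ does not satisfy $\TCL$. In
particular, it is not Krull.
\end{proof}

Two locally factorial examples mark the limits of
Theorems~\ref{thm:tame} and \ref{thm:modules}.

\begin{example}\label{ex:limits}
Let $R=\Q[y_1,y_2,\ldots]_{(y_1,y_2,\ldots)}$. Each valuation below is
trivial on $\Q$ and assigns to a polynomial the least weight of its
monomials.

(a) Let $V$ be defined by the weights $\nu_V(y_j)=1+\pi^{-j}$. The semigroup
$S=S_R(V)$ is not well-ordered. Its elements are polynomials in $\pi^{-1}$
whose constant term equals the sum of the other coefficients. The terms of a
strictly decreasing sequence in $S$ are sums of boundedly many generators.
Its limit therefore has the form $m+s$, with $s\in S$ and an integer
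$m\geq1$, and does not lie in $S$. So $S$ is tame. The realization of
$\cE(R)\cup\{V\}$ satisfies $\TCL$ but not the conditions of
Theorem~\ref{thm:modules}.

(b) For $1\leq k\leq\infty$, let $W_k$ be defined by
$\nu_k(y_j)=2^{-\min\{j,k\}}$. It is a DVR for finite $k$. We have
$\nu_k\geq\nu_\infty$ on $R$, with equality at any given element for large
$k$. Applying this to a common denominator, we see that a fractional ideal
contained in $\m_{W_\infty}$ is contained in $\m_{W_k}$ for large $k$. So
there is no obstruction on the closed set
$\cE(R)\cup\{W_k:1\leq k\leq\infty\}$. Its realization satisfies $\TCL$,
although the $t$-valuation ring $W_\infty$ has a nontame semigroup.
\end{example}

\section{An iterated Rees construction}\label{sec:Rees}

This section answers Question~\ref{q:main}(iii). The domains involved are
unions of Noetherian retracts, and repeated Rees extensions make all of
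their monomial valuations into $t$-valuations.

\subsection{The construction}

Let $k$ be a field or a localization of $\Z$. Let $K$ be a purely
transcendental extension, possibly trivial and of any cardinality, of a
finitely generated extension of $\qf(k)$. Let $\Omega$ be a set of
indeterminates over $K$. A \emph{term} is a monomial multiplied by a nonzero
element of $K$. A valuation of $K(\Omega)$ is \emph{monomial} if the value
of each nonzero polynomial is the least value of its terms. Its restriction
to $K$ and its values on $\Omega$ may be prescribed arbitrarily.

For a finite set $\Phi\subseteq\Omega$, let
$\rho_\Phi:K[\Omega]\to K[\Phi]$ send the other indeterminates to zero. If
$\nu$ is a monomial valuation with values in $\Gamma$, define a monomial
valuation with values in the lexicographic product $\Z\times\Gamma$ by
\begin{equation}\label{eq:lex}
 \nu^\Phi(x)=\bigl(\deg_{\Omega\setminus\Phi}x,\ \nu(x)\bigr)
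 \qquad\text{for every term }x.
\end{equation}
If a subring $C\subseteq K[\Omega]$ is generated by terms, then
$\rho_\Phi(C)=C\cap K[\Phi]$, and $\nu^\Phi\geq0$ on $C$ whenever
$\nu\geq0$ on $\rho_\Phi(C)$.

Call a $k$-subalgebra $C\subseteq K[\Omega]$ a \emph{seed} if it is
generated by terms, if inverting its terms gives $K[\Omega^{\pm1}]$, and if
$\rho_\Phi(C)$ is a finitely generated $k$-algebra for every finite $\Phi$.
Let $x$ be a term of $K[\Omega]$ and $F$ a finite nonempty set of terms of
$C$. The pair $(x,F)$ is \emph{separated over $C$} if some monomial
valuation $\nu$, nonnegative on $C$, satisfies $\nu(x)<\nu(f)$ for all
$f\in F$.

For each separated pair $\tau=(x,F)$, choose a separated pair $(x,G_\tau)$
with $F\subseteq G_\tau$; the choice $G_\tau=F$ is always allowed. Take new
indeterminates $Y_\tau,T_\tau$, and put
\[
 C'=C[\,Y_\tau,\ Y_\tau T_\tau,\ gT_\tau:\tau\text{ separated},\ g\in G_\tau\,].
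\]
This is again a seed, since each $\rho_\Phi$ kills all but finitely many of
the new generators. Iterating, we obtain seeds $C_0=C$ and $C_{j+1}=C_j'$ in
sets of indeterminates $\Omega_0\subseteq\Omega_1\subseteq\cdots$. Their
union $C_\infty\subseteq K[\Omega_\infty]$ satisfies
$C_\infty\cap K[\Omega_j]=C_j$, and so it is a seed as well.

\begin{proposition}\label{prop:Rees}
For every seed $C$ and all choices of the sets $G_\tau$, the integral
closure $D$ of $C_\infty$ satisfies $\TCL$.
\end{proposition}

\begin{proof}
Let $\cM$ be the set of rings of monomial valuations that are nonnegative on
$C_\infty$, and hence on $D$. It is closed, since being monomial means
containing $x/f$ whenever $x$ is a term of a polynomial $f$. We show that
\[
 \cX=\cM\cup\cE(K[\Omega_\infty^{\pm1}])
\]
is a defining set for $D$.

An element $f$ of the intersection of $\cX$ is a Laurent polynomial, and its
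Laurent terms belong to every member of $\cM$. Any valuation that is
nonnegative on $C_\infty$ agrees on Laurent terms with the valuation of a
member of $\cM$. So the terms of $f$ are integral over $C_\infty$. This
shows that $\cX$ has intersection $D$, and that
$D\subseteq K[\Omega_\infty]$ contains the terms of each of its elements.

The members of $\cE(K[\Omega_\infty^{\pm1}])$ are essential for $D$. Let
$W\in\cM$, and let $I$ be a finitely generated fractional ideal of $D$.
After scaling, $I$ is generated by finitely many polynomials whose terms lie
in $C_\infty$. Let $F$ be the set of these terms. Then $IW=FW$ and
$I_v\subseteq(FD)_v\subseteq D$. Suppose that $z\in I_v\setminus IW$, and
let $x$ be a term of $z$ of least value. The pair $\tau=(x,F)$ is separated
over $C_j$ for some $j$. The indeterminate $T_\tau\in\Omega_{j+1}$ satisfies
$T_\tau F\subseteq D$. Hence $T_\tau z\in D$, and so $T_\tau x\in D$.

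On the other hand, let $\nu$ be a valuation separating $(x,G_\tau)$ over
$C_j$, and put $\gamma=\min\nu(G_\tau)\geq0$. Extend $\nu$ monomially by
$\nu(T_\tau)=-\gamma$, $\nu(Y_\tau)=\gamma$, and the value zero on all other
members of $\Omega_\infty\setminus\Omega_j$. By induction on the stages, the
extension is nonnegative on every generator of $C_\infty$. But
$\nu(T_\tau x)<0$, a contradiction. Thus $W\in\cT(D)$, and $\cX$ is a
defining set.

Next, $\rho_\Phi(D)$ is Noetherian for every finite $\Phi$. Indeed, it is
integral over the finitely generated $k$-algebra $E=\rho_\Phi(C_\infty)$.
Choose a finitely generated extension $K_0$ of $\qf(k)$ such that
$E\subseteq K_0[\Phi]$ and $K$ is purely transcendental over $K_0$. Then
$\rho_\Phi(D)\subseteq K_0(\Phi)$, so $\rho_\Phi(D)$ lies in a finite
extension of $\qf(E)$. The integral closure of $E$ in such an extension is a
finite $E$-module \cite[(36.5)]{NagataBook}, and the assertion follows.

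Finally, suppose that $(A,B)$ is an obstruction on $\cX$, with
$A\subseteq D$, $dB\subseteq D$, and $0\ne d\in D$. Take $W\in\cX(B)$. As
$AW$ is not principal, $W\in\cM$; let $\nu$ be its valuation. Choose a
finite set $\Phi$ such that $K[\Phi]$ contains $d$ and a nonzero element of
$A$. Let $W'\in\cM$ be the ring of $\nu^\Phi$. Every term $x$ of an element
of $dB$ satisfies $\nu(x)>\nu(d)$, and hence
$\nu^\Phi(x)>(0,\nu(d))=\nu^\Phi(d)$. Thus $W'\in\cX(B)$. The nonzero ideal
$\rho_\Phi(A)$ of the Noetherian ring $\rho_\Phi(D)$ has an element
$\rho_\Phi(a)$ of least $\nu$-value, with $a\in A$. By \eqref{eq:lex},
$AW'=aW'$, which is impossible for an obstruction.
Lemma~\ref{lem:obstruction} completes the proof.
\end{proof}

\subsection{Localizations and essential valuations}

Our first seed shows that $\TCL$ places almost no restriction on
localizations beyond integral closedness.

\begin{theorem}\label{thm:universal}
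Let $k$ and $K$ be as above, and let $R$ be an integrally closed
$k$-subalgebra of $K$ with quotient field $K$. Then some Laurent polynomial
ring over $R$ is a localization of a $\TCL$-domain. In particular, for every
totally ordered abelian group $\Gamma$ there are a $\TCL$-domain $D$ and a
prime $P$ such that $D_P$ is a valuation ring with value group $\Gamma$.
\end{theorem}

\begin{proof}
Take an indeterminate $U_r$ for each nonzero $r\in R$, and start from the
seed $C=k[U_r,\ rU_r:0\ne r\in R]$. Inverting all the elements $U_r$,
$Y_\tau$, and $Y_\tau T_\tau$ in $C_\infty$ gives
$R[\Omega_\infty^{\pm1}]$. This ring is integrally closed, so it is also the
corresponding localization of the domain $D$ of
Proposition~\ref{prop:Rees}.

For the last assertion, let $k$ be a field, let
$K=k(z_\gamma:\gamma\in\Gamma)$, and let $R$ be the ring of the monomial
valuation that is trivial on $k$ and gives $z_\gamma$ the value $\gamma$.
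Its Gauss extension is the localization of $R[\Omega_\infty^{\pm1}]$ at a
prime, and it has value group $\Gamma$.
\end{proof}

Nakayama \cite{Nakayama} showed that a completely integrally closed domain
need not be an intersection of rank-one valuation rings. Our second seed
produces this behavior inside the smaller class $\TCL$.

\begin{theorem}\label{thm:inessential}
There is a $\TCL$-domain $D$ with a nonunit that becomes a unit in every
essential valuation overring and in every rank-one valuation overring. In
particular, $D$ is neither essential nor an intersection of rank-one
valuation rings.
\end{theorem}

\begin{proof}
Let $k=\Z_{(2)}$ and $K=\Q$. Take indeterminates $Z_n$ for $n\in\N$ and
$U_\varphi$ for all functions $\varphi:\N\to\N$, and start from the seed
\[
 C=k[\,Z_n,\ U_\varphi,\ 2^{-\varphi(n)}Z_nU_\varphi:
       n\in\N,\ \varphi\in\N^{\N}\,].
\]
Note that $C_j\cap\Q=k$ for all $j$.

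We claim that at every stage one may take $G_\tau=F\cup\{2^N\}$ for some
$N$. Let $\tau=(x,F)$ be separated over $C_j$, and let $\Phi$ be a finite
set containing the indeterminates that occur in $x$ and $F$. Up to units of
$k$, every term is a monomial times a power of $2$. Consider the conditions
that $\nu$ be nonnegative on $2$ and on a finite set of terms generating
$\rho_\Phi(C_j)$, and that $\nu(x)<\nu(f)$ for $f\in F$. They form a finite
system of homogeneous linear inequalities, with integer coefficients, in the
values of $2$ and of the members of $\Phi$. The system has a solution in an
ordered group, so by Fourier--Motzkin elimination it has a rational
solution. Add to this solution a small positive multiple of a weight that is
$1$ on $2$ and sufficiently large on $\Phi$. We obtain a rational solution
with $\nu(2)>0$. Giving the other indeterminates the value zero, we regard
it as a monomial valuation $\nu$. Then $\nu^\Phi$ separates
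$(x,F\cup\{2^N\})$ over $C_j$ for large $N$, as claimed.

With these choices, the $\TCL$-domain $D$ of Proposition~\ref{prop:Rees}
satisfies
\[
 D\cap\Q=\Z_{(2)},\qquad D[1/2]=\Q[\Omega_\infty].
\]
In particular, $2$ is a nonunit of $D$. Let $W$ be a valuation overring with
$2\in\m_W$, and let $\nu$ be its valuation. We show that the maximal ideal
$\mathfrak p=\bigcap_m2^mW$ of $W[1/2]$ contains two indeterminates. Suppose
that it contains at most one $Z_n$. Then there are $c_n\in\N$ with
$\nu(Z_n)\leq c_n\nu(2)$ for all but at most one $n$. If
$\varphi(n)\geq c_n+n$ for all $n$, the relations
$2^{-\varphi(n)}Z_nU_\varphi\in W$ give $\nu(U_\varphi)\geq n\nu(2)$ for all
large $n$. So infinitely many $U_\varphi$ lie in $\mathfrak p$.

Thus $0\ne\mathfrak p\subsetneq\m_W$, and $W$ has rank at least two. If $W$
were essential, $W[1/2]$ would be the localization of $\Q[\Omega_\infty]$ at
a prime containing two indeterminates. Neither of them would divide the
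other in that ring, which is impossible in a valuation ring.
\end{proof}

\section{The refined placement}\label{sec:placement}

We now assemble the answers to Question~\ref{q:main}. They sharpen the
relations \eqref{eq:Kim}.

\begin{theorem}\label{thm:placement}
The class $\TCL$ of domains with full $t$-linkage has the following
properties.
\begin{enumerate}
\item It coincides with $\AK$ in dimension at most one and is incomparable
with $\AK$ in every dimension $n\geq2$.
\item A domain is $t$-almost Dedekind if and only if it satisfies $\TCL$ and
each of its maximal $t$-ideals contains only finitely many primes.
\item It contains every $v$-domain whose $t$-valuations have tame value
semigroups. Among the domains whose inessential $t$-valuations have finite
character, it contains no others.
\item It contains the integral closure of every locally Noetherian domain in
any finite extension of the quotient field.
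\item Let $R$ be a local Krull $\Q$-algebra with admissible quotient field.
Then $\TCL$ contains all domains whose localizations at maximal ideals are
DVRs or isomorphic to $R$ if and only if all value semigroups of $R$ are
tame.
\item It is not closed under localization at maximal ideals, and it contains
a domain that is neither essential nor an intersection of rank-one valuation
rings.
\end{enumerate}
\end{theorem}

\begin{proof}
For finite dimensions, (i) combines Corollary~\ref{cor:one} with
Theorems~\ref{thm:AK-not-TCL} and \ref{thm:TCL-not-AK}. The
infinite-dimensional examples are those of \cite[Theorems~3.3
and~5.3]{Kim}. Assertion (ii) follows from Theorems~\ref{thm:finite} and
\ref{thm:noetherian}(i). Assertions (iii), (iv), and (v) are
Theorems~\ref{thm:tame}, \ref{thm:noetherian}(ii), and \ref{thm:local}.
Finally, (vi) follows from Theorems~\ref{thm:TCL-not-AK} and
\ref{thm:inessential}.
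\end{proof}

Assertion (iii) is an equivalence only under a finiteness hypothesis, which
cannot be dropped even for locally factorial domains
(Example~\ref{ex:limits}(b)). One might hope to remove it by replacing
tameness with another condition. Our last result rules this out.

\begin{corollary}
There is no class $\mathcal S$ of ordered semigroups such that a $v$-domain
$D$ satisfies $\TCL$ exactly when $S_D(V)\in\mathcal S$ for all
$V\in\cT(D)$. There is no class $\mathcal L$ of local domains such that a
domain $D$ satisfies $\TCL$ exactly when $D_M\in\mathcal L$ for all
$M\in\Max(D)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:universal}, $\mathcal S$ would contain the nonnegative
cone of every totally ordered abelian group. Then every valuation domain
would satisfy $\TCL$, contrary to Corollary~\ref{cor:one}. The class
$\mathcal L$ would contain the ring $D_M$ of Theorem~\ref{thm:TCL-not-AK}.
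Being local, that ring would then satisfy $\TCL$, which it does not.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ArnoldMatsuda}
J.~T. Arnold and R.~Matsuda,
\emph{An almost Krull domain with divisorial height one primes},
Canad. Math. Bull. \textbf{29} (1986), 50--53.

\bibitem{FFL}
C.~A. Finocchiaro, M.~Fontana, and K.~A. Loper,
\emph{The constructible topology on spaces of valuation domains},
Trans. Amer. Math. Soc. \textbf{365} (2013), 6199--6216.

\bibitem{FT}
C.~A. Finocchiaro and F.~Tartarone,
\emph{On a topological characterization of Pr\"ufer $v$-multiplication
domains among essential domains}, arXiv:1410.4037.

\bibitem{FontanaLoper}
M.~Fontana and K.~A. Loper,
\emph{Cancellation properties in ideal systems: a classification of e.a.b.
semistar operations}, J. Pure Appl. Algebra \textbf{213} (2009), 2095--2103.

\bibitem{GilmerBook}
R.~Gilmer, \emph{Multiplicative Ideal Theory}, Marcel Dekker, New York, 1972.

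\bibitem{GilmerUFD}
R.~Gilmer, \emph{A two-dimensional non-Noetherian factorial ring},
Proc. Amer. Math. Soc. \textbf{44} (1974), 25--28.

\bibitem{HeinzerOhm}
W.~Heinzer and J.~Ohm,
\emph{An essential ring which is not a $v$-multiplication ring},
Canad. J. Math. \textbf{25} (1973), 856--861.

\bibitem{HunekeSwanson}
C.~Huneke and I.~Swanson,
\emph{Integral Closure of Ideals, Rings, and Modules},
Cambridge University Press, Cambridge, 2006.

\bibitem{KMIdeals}
S.~Kabbaj and A.~Mimouni, \emph{Linkage of ideals in integral domains},
Algebr. Represent. Theory \textbf{24} (2021), 799--809.

\bibitem{KMStar}
S.~Kabbaj and A.~Mimouni, \emph{Linkage of ideals under star operations},
as cited in \cite{Kim}.

\bibitem{Kim}
H.~Kim, \emph{Full $t$-linkage, cancellation, and almost Krull domains},
arXiv:2611.20599 (2026).

\bibitem{NagataKrull}
M.~Nagata, \emph{On Krull's conjecture concerning valuation rings},
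Nagoya Math. J. \textbf{4} (1952), 29--33; corrections, ibid. \textbf{9}
(1955), 209--212.

\bibitem{NagataBook}
M.~Nagata, \emph{Local Rings}, Interscience, New York, 1962.

\bibitem{Nakayama}
T.~Nakayama, \emph{On Krull's conjecture concerning completely integrally
closed integrity domains. I, II}, Proc. Imp. Acad. Tokyo \textbf{18} (1942),
185--187, 233--236.

\end{thebibliography}

\end{document}
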